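\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Caccioppoli's inequalities for unforced flows]{On Caccioppoli's inequalities near boundary for unforced Stokes and Navier--Stokes flows: failure and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

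\begin{abstract}
Chang and Kang disproved Caccioppoli's inequalities near a flat boundary by means of flows driven by a boundary flux. We show that the inequalities fail even for regular finite energy Stokes and Navier--Stokes flows with no force and with the no-slip condition on the entire boundary. This happens in the half-space and at every boundary point of every smooth bounded domain of $\R^n$, $n\ge2$. In a bounded domain the best constant for the Stokes equations on a cylinder of radius $r$ is finite, but it is at least $cr^{-4}$ instead of being of order $r^{-2}$. It is at most $Cr^{-4}\log^2(1/r)$ if the boundary is analytic near the point. In the disc a logarithmic factor is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$, and let $\Om\subset\R^n$ be the half-space $\R^n_+$ or a bounded domain with $C^\infty$ boundary. We study the Stokes equations
\begin{equation}\label{S}
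u_t-\De u+\na \pi=0,\qquad \dv u=0\quad\text{in }\Om\times(0,2)
\end{equation}
and the Navier--Stokes equations
\begin{equation}\label{NS}
u_t-\De u+u\cdot\na u+\na \pi=0,\qquad \dv u=0\quad\text{in }\Om\times(0,2),
\end{equation}
with the no-slip condition on the whole boundary and a solenoidal initial value of finite energy:
\begin{equation}\label{BC}
u=0\quad\text{on }\pa\Om\times(0,2),\qquad u|_{t=0}=a\in L^2_\sigma(\Om).
\end{equation}
By a \emph{Stokes flow} we always mean the finite energy solution of \eqref{S}, \eqref{BC}. We fix $x_0\in\pa\Om$ and put
\[
\Om_r=\Om\cap B_r(x_0),\qquad Q_r=\Om_r\times(2-r^2,2),\qquad 0<r\le1 .
\]

Solutions of the heat equation that vanish on $\pa\Om$ satisfy Caccioppoli's inequality
\begin{equation}\label{Cac}
\int_{Q_{r/2}}|\na u|^2\le \frac C{r^2}\int_{Q_r}|u|^2
\end{equation}
with $C$ independent of $u$ and $r$. Its counterpart for \eqref{NS} would be
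\begin{equation}\label{CacNS}
\int_{Q_{r/2}}|\na u|^2\le \frac C{r^2}\int_{Q_r}|u|^2+\frac Cr\int_{Q_r}|u|^3 .
\end{equation}
Neither inequality contains the pressure. On interior cylinders \eqref{Cac} holds for the Stokes equations \cite{CSYT,J,W}, and an inequality of the type \eqref{CacNS} holds for suitable weak solutions \cite{W}.

Near the boundary, Kang \cite{K} found a local solution of the Stokes equations with unbounded normal derivative, and Seregin and \v Sver\'ak \cite{SS} found a shear flow with the same property. Chang and Kang \cite[Theorem 1.1]{CK} proved that \eqref{Cac} and \eqref{CacNS} fail for solutions in a half-ball that vanish on its flat side. Later they constructed, for each $p>1$, a bounded local solution whose gradient is not in $L^p$ \cite[Theorem 1.1]{CK2}. Further examples are given in \cite{CK3,KLLT,KM}.

All these flows are driven by nonzero boundary values, by a force, or by a pressure gradient imposed at infinity. Chang and Kang point out after their theorem that the construction does not apply when the no-slip condition holds everywhere. The difference matters: the examples rest on an input that varies rapidly in time, whereas a Stokes flow is analytic in time.

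In this paper we treat the problem \eqref{BC}, in which the initial value is the only input. In the half-space no estimate survives.

\begin{theo}\label{T1}
Let $\Om=\R^n_+$, $x_0=0$, $1<p<\infty$ and $M>0$. There is $a\in C^\infty_{c,\sigma}(\R^n_+)$ whose Stokes flow satisfies
\begin{equation}\label{T1e}
\|\na u\|_{L^p(Q_{1/2})}>M\|u\|_{L^\infty(Q_1)} .
\end{equation}
For all sufficiently small $\ep>0$, the strong solution of \eqref{NS}, \eqref{BC} with initial value $\ep a$ also satisfies \eqref{T1e}. In particular, \eqref{Cac} and \eqref{CacNS} fail for these classes of flows at $r=1$.
\end{theo}

In a bounded domain the answer is different. Let $K(r)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{K}
\int_{Q_{r/2}}|\na u|^2\le K(r)\int_{Q_r}|u|^2\qquad\text{for all Stokes flows }u .
\end{equation}
Thus \eqref{Cac} is the assertion that $K(r)\le Cr^{-2}$.

\begin{theo}\label{T2}
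Let $\Om\subset\R^n$ be a bounded domain with $C^\infty$ boundary and let $x_0\in\pa\Om$. There are $c,C,r_0>0$ such that the following statements hold for $0<r\le r_0$.
\begin{enumerate}
\item[(i)] $cr^{-4}\le K(r)<\infty$.
\item[(ii)] If $\pa\Om$ is real analytic near $x_0$, for example flat, then $K(r)\le Cr^{-4}\log^2(1/r)$.
\item[(iii)] If $\Om$ is the unit disc in $\R^2$, then $K(r)\ge cr^{-4}\log(1/r)$.
\item[(iv)] There is $a\in C^\infty_{c,\sigma}(\Om)$, depending on $r$, such that for all sufficiently small $\ep>0$ the strong solution of \eqref{NS}, \eqref{BC} with initial value $\ep a$ satisfies
\[
\int_{Q_{r/2}}|\na u|^2>\frac c{2r^{4}}\int_{Q_r}\big(|u|^2+|u|^3\big).
\]
\end{enumerate}
\end{theo}

Hence \eqref{Cac} and \eqref{CacNS} fail at every boundary point of every smooth bounded domain. Part (ii) is a pressure-free inequality that replaces \eqref{Cac}. By (i) its exponent $4$ is optimal, and by (iii) it is false without a logarithmic factor.

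\begin{rem}
The theorems concern a priori estimates: each of our flows has a bounded gradient in $Q_1$ or is a small strong solution. We do not determine the exact power of the logarithm, which lies between $1$ and $2$ for the disc. The upper bounds are proved for the Stokes equations only, and we do not know whether analyticity can be dropped in (ii).
\end{rem}

Let us describe the proofs. A force $g(t)F(x)$ supported away from $x_0$ produces near $x_0$, through the pressure, a boundary layer like the shear flows of \cite{SS}. We replace this force by an initial value. If $F$ is built from radial functions on balls that touch $\pa\Om$ from inside, a series of Tychonoff type, as in the flatness method \cite{MRR}, moves the force into the interior of $\Om$ and keeps it solenoidal. There its effect on the boundary during a time $T$ is damped by $e^{-c/T}$. The damping outweighs the size of the series when $g$ is a polynomial of degree $N\le c/T$. Such a polynomial can concentrate on a time interval of length $T/N^2$. With $T=r^2$ the layer then has thickness $r/N\approx r^3$, and this gives $K(r)\ge cr^{-4}$.

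Conversely, the spectral inequality of Chaves-Silva and Lebeau \cite{CL} implies that on $Q_r$ every Stokes flow is close to a polynomial in $t$ of degree $CT^{-1}\log^2(1/r)$. Markov's inequality and a local estimate then give (ii). In the disc, the equidistribution of the zeros of Bessel functions lets us reach the degree $cT^{-1}\log(1/r)$. Our two constructions are approximation results of Runge type. For Runge approximation of Stokes solutions in the whole space see \cite{HS}.

Section 2 collects known facts and states two estimates whose proofs are left to the appendices. In Section 3 we construct Stokes flows with a prescribed boundary layer. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Preliminaries}

We write $d(x)=\dist(x,\pa\Om)$ and, near the boundary, $\nu=\na d$. The norm and inner product of $L^2(\Om)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The space of smooth solenoidal fields with compact support in $\Om$ is $C^\infty_{c,\sigma}$, and $L^q_\sigma$ is its closure in $L^q$. For a matrix field we put $(\dv\psi)_i=\sum_j\pa_j\psi_{ij}$. This field is solenoidal if $\psi$ is antisymmetric. Constants $c,C>0$ may depend on $\Om$ and $x_0$, but not on $r$, $T$, $N$ or the solution.

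Let $\PP$ be the Helmholtz projection, $A=-\PP\De$ the Stokes operator and $S(t)=e^{-tA}$. The Stokes flows are the functions $S(t)a$ with $a\in L^2_\sigma$. We use the following classical facts for $2\le q<\infty$ (see \cite{G,U}). The projection $\PP$ is bounded on every $W^{k,q}(\Om)$. The operators $S(t):L^2_\sigma\to W^{1,q}$ are uniformly bounded for $1\le t\le2$. Finally,
\begin{equation}\label{sg}
\|S(t)a\|_{W^{1,q}}\le C_q\,t^{-1/2}\|a\|_{L^q},\qquad 0<t\le2,\quad a\in L^q_\sigma .
\end{equation}

Since $S(t)$ is self-adjoint and injective, its range is dense in $L^2_\sigma$. Therefore $K(r)$ is also the least constant in
\begin{equation}\label{K2}
\int_{3T/4}^T\int_{\Om_{r/2}}|\na u|^2\le K(r)\int_0^T\int_{\Om_r}|u|^2,\qquad T=r^2,
\end{equation}
where $u$ ranges over all Stokes flows.

For bounded $\Om$, let $E_\La$ be the span of the eigenfunctions of $A$ with eigenvalue at most $\La$. The first eigenvalue is positive, so the spectral inequality can be written as follows.

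\begin{prop}[{\cite[Theorem 3.1]{CL}}]\label{PCL}
Let $\Om$ be bounded and let $\omega\subset\Om$ be open and nonempty. There is $\kappa\ge1$ such that
\begin{equation}\label{spec}
\|\phi\|\le e^{\kappa\sqrt\La}\|\phi\|_{L^2(\omega)}\qquad\text{for all }\La>0,\ \phi\in E_\La .
\end{equation}
\end{prop}

The next two propositions are proved in Appendices \ref{AppA} and \ref{AppB}. They are needed only for the upper bounds.

\begin{prop}\label{Ploc}
Let $\Om$ be bounded, $r$ small, $T=r^2$ and $I=(T/2,T)$. Every Stokes flow satisfies
\[
\int_{3T/4}^T\int_{\Om_{r/2}}|\na u|^2\le \frac C{r^2}\|u\|_{L^2(\Om_r\times I)}^2+\frac Cr\|u\|_{L^2(\Om_r\times I)}^{3/2}\|u_t\|_{L^2(\Om_r\times I)}^{1/2}.
\]
\end{prop}

\begin{prop}\label{Psmall}
Let $\Om$ be bounded and let $\pa\Om$ be real analytic near $x_0$. For small $r$, \eqref{spec} holds with $\omega=\Om_r$ and $\kappa=C\log(1/r)$.
\end{prop}

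Let $p$ be a polynomial of one variable of degree at most $N$, where $N\ge1$. The inequalities of Remez and Chebyshev give
\begin{equation}\label{Remez}
\max_{z\in\C,\,|z|\le2}|p(z)|\le C(\theta)^N\sup_E|p|\qquad\text{if }E\subset[-2,2],\ |E|\ge\theta>0 .
\end{equation}
Markov's inequality in $L^2$ on a bounded interval $I$ reads
\begin{equation}\label{Markov}
\|p'\|_{L^2(I)}\le CN^2|I|^{-1}\|p\|_{L^2(I)} .
\end{equation}
See \cite{BE} for both. We also need polynomials that concentrate at an endpoint.

\begin{lemm}\label{Lpoly}
For each integer $N\ge1$ there is a polynomial $P_N$ of degree at most $4N$, nondecreasing on $[0,1]$, such that $P_N(0)=0$ and
\[
P_N(1)\le C,\qquad \int_0^1P_N^2\le CN^{-2},\qquad P_N'\le N^2\ \text{ on }[0,1],\qquad P_N'\ge cN^2\ \text{ on }[1-N^{-2},1].
\]
\end{lemm}

\begin{proof}
Define $P_N$ by $P_N(0)=0$ and $P_N'(\cos\theta)=N^{-2}(\sin N\theta/\sin\theta)^4$. Let $s=\cos\theta$ with $0\le\theta\le\pi/2$. Since $\sin^2\theta\ge1-s$, we have $P_N'(s)\le\min\{N^2,N^{-2}(1-s)^{-2}\}$. Hence $P_N(s)\le C/(1+N^2(1-s))$, which gives the upper bounds. If $1-s\le N^{-2}$, then $N\theta\le\pi/2$, because $1-\cos\theta\ge4\theta^2/\pi^2$. In that case $P_N'(s)\ge(2/\pi)^4N^2$.
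\end{proof}

\section{Stokes flows with a prescribed boundary layer}

\subsection{General domains}
Here $\Om$ is the half-space or a smooth bounded domain. For a continuous function $g$ put
\[
Y_g(y,t)=\int_0^tg(s)\erf\Big(\frac y{2\sqrt{t-s}}\Big)\,ds .
\]
This is the bounded solution of $Y_t-Y_{yy}=g(t)$ on $\{y>0\}$ with zero initial and boundary values.

\begin{prop}\label{Pmain}
There are a smooth field $w$ on $\overline\Om$ with $w(x_0)\ne0$ and constants $\gamma,r_1,c,C>0$ with the following property. Let $0<T\le1$, let $N\ge1$ be an integer with $NT\le\gamma$, and let $g$ be a real polynomial of degree at most $N$. Then some Stokes flow $u$ satisfies
\begin{equation}\label{main}
|u(x,t)-Y_g(d(x),t)\,w(x)|\le C\,d(x)^{1/2}\int_0^t|g(s)|\,ds+Ce^{-c/T}\max_{[0,T]}|g|
\end{equation}
for $x\in\Om_{r_1}$ and $0<t\le T$.
\end{prop}

The proof uses three lemmas. The first solves an infinite chain of Cauchy problems for the Laplacian, although the boundary is only smooth.

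\begin{lemm}\label{Ltower}
There are $\eta>0$ and antisymmetric matrix fields $\psi_k$, $k\ge0$, of class $C^3$ on $\{x\in\overline\Om:d\le\eta\}$ with the following properties.
\begin{enumerate}
\item[(a)] All $\psi_k$ vanish outside one compact set that does not contain $x_0$, and $\psi_0$ is $C^\infty$.
\item[(b)] For $k\ge1$ we have $\De\psi_k=\psi_{k-1}$, and $\psi_k=0$, $\na\psi_k=0$ on $\pa\Om$.
\item[(c)] $\|\psi_k\|_{C^1}\le C^{k+1}/(2k)!$.
\item[(d)] Let $\zeta$ be a smooth function of $d$, equal to $1$ for $d\le\eta/2$ and to $0$ for $d\ge3\eta/4$. Then $w=\PP\dv(\zeta\psi_0)$ satisfies $w(x_0)\ne0$.
\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Step 1: the boundary value of $\psi_0$.}
For a smooth compactly supported tangent field $X$ on $\pa\Om$, let $h$ be harmonic in $\Om$ with $\na h\in L^2$ and $\pa_\nu h=\dv_{\pa\Om}X$. Let $\mathcal TX$ be the tangential gradient of $h$ on $\pa\Om$. The Neumann-to-Dirichlet map has principal symbol $\pm|\xi|^{-1}$. Hence $\mathcal T$ is a pseudodifferential operator of order one with principal symbol $\pm\xi\otimes\xi/|\xi|$.

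We claim that $\mathcal TX(x_0)\ne0$ for some $X$ vanishing near $x_0$. Otherwise $X\mapsto\mathcal TX(x_0)$ is a distribution supported at $x_0$. Take local coordinates centered and orthonormal at $x_0$, a cutoff $\chi$ equal to $1$ near $x_0$, and a vector $v\neq0$. The value of the distribution on $\chi(x)e^{isx\cdot\xi}v$ is then a polynomial in $s\xi$. It also equals $\pm s(\xi\cdot v)\xi/|\xi|+O(1)$ as $s\to+\infty$. So $(\xi\cdot v)\xi/|\xi|$ is linear in $\xi$, which is impossible since it is even and not zero. We fix a real field $X$ as in the claim.

\emph{Step 2: the fields $\psi_k$ for $k\ge n$.}
Choose $\delta\in(0,1)$ so small that $4\delta<\dist(x_0,\supp X)$, that $d$ is smooth on $\{x\in\overline\Om:d\le4\delta\}$, and that $d(\xi+s\nu(\xi))=s$ for $\xi\in\pa\Om$, $0\le s\le4\delta$. Put $y(\xi)=\xi+\delta\nu(\xi)$. For $\rho>0$ define
\[
\chi_n(\rho)=(\delta^2-\rho^2)_+^{(3n+1)/2},\qquad
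\chi_k(\rho)=\int_\rho^\infty s^{1-n}\int_s^\infty \tau^{n-1}\chi_{k-1}(\tau)\,d\tau\,ds\quad(k>n).
\]
These functions are $C^3$, vanish for $\rho\ge\delta$, and satisfy $\De\chi_k(|x|)=\chi_{k-1}(|x|)$ for $x\ne0$. By induction, for $j\ge1$ and $\delta/2\le\rho\le\delta$,
\begin{equation}\label{chi}
0\le\chi_{n+j}(\rho)\le\frac{2^{(n-1)j}(\delta-\rho)^{2j}}{(2j)!},\qquad
|\chi_{n+j}'(\rho)|\le\frac{2^{(n-1)j}(\delta-\rho)^{2j-1}}{(2j-1)!}.
\end{equation}
Let $b$ be a smooth antisymmetric matrix field on $\pa\Om$ supported in $\supp X$, to be chosen below. Set
\[
\psi_k(x)=\int_{\pa\Om}\chi_k(|x-y(\xi)|)\,b(\xi)\,dS(\xi),\qquad k\ge n .
\]
If $d(x)\le\delta/2$, then $|x-y(\xi)|\ge\delta/2$. The balls $B_\delta(y(\xi))$ with $\xi\in\supp X$ lie in $\Om\setminus B_{2\delta}(x_0)$. Thus $\psi_k$ is $C^3$ across $\pa\Om$, and it vanishes outside $\Om$ and near $x_0$. This proves (b) for $k>n$, and \eqref{chi} proves (c) for these $k$.

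\emph{Step 3: the fields $\psi_k$ for $k\le n$.}
For $x,\xi\in\pa\Om$ we have $|x-\xi-2\delta\nu(\xi)|\ge2\delta$, which implies
\[
|x-y(\xi)|^2\ge\delta^2+\tfrac12|x-\xi|^2 .
\]
So for $x\in\overline\Om$ close to the boundary, the function $\xi\mapsto|x-y(\xi)|^2$ is less than $\delta^2$ only in a small neighborhood of the boundary point nearest to $x$. At that point it has the nondegenerate minimum $(\delta-d(x))^2$. By the Morse lemma with parameters there are coordinates $z\in\R^{n-1}$, locally smooth in $x$, in which the function equals $(\delta-d(x))^2+|z|^2$. With $\varrho=d(2\delta-d)$ we obtain
\[
\psi_n(x)=\varrho^{2n}\int_{|z|<1}(1-|z|^2)^{(3n+1)/2}\,\beta(x,\sqrt\varrho\,z)\,dz,
\]
where the smooth function $\beta$ is $b$ times a positive Jacobian. The integral is smooth in $(x,\sqrt\varrho)$ and even in $\sqrt\varrho$, so it is smooth in $(x,\varrho)$ for $\varrho\ge0$.

Hence $\psi_n=d^{2n}\tilde\psi$ on a collar $\{d\le\eta\}$ with $\eta\le\delta/2$, where $\tilde\psi$ is smooth up to the boundary. On $\pa\Om$ we have $\tilde\psi=mb$ with a smooth positive function $m$ that does not depend on $b$. For $0\le k<n$ put $\psi_k=\De^{n-k}\psi_n$. Then $\psi_k$ is $d^{2k}$ times a smooth field, and $\psi_0=(2n)!\,mb$ on $\pa\Om$. Now (a), (b) and (c) hold.

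Choose $b$ so that $(\psi_0)_{ij}=\nu_iX_j-X_i\nu_j$ on $\pa\Om$. The field $\tilde X_j=\sum_i\nu_i(\psi_0)_{ij}$ is orthogonal to $\nu$ in the collar and equals $X$ on $\pa\Om$. Since $\na\nu$ is symmetric,
\[
\nu\cdot\dv\psi_0=\dv\tilde X=\dv_{\pa\Om}X\qquad\text{on }\pa\Om .
\]
Therefore $w=\dv(\zeta\psi_0)-\na h$ with $h$ as in Step 1, and $w(x_0)=-\na h(x_0)\ne0$.
\end{proof}

From now on $\zeta$ and $w$ are those of Lemma \ref{Ltower}. The field $w$ is solenoidal and tangent to $\pa\Om$, and it belongs to $W^{k,q}$ for all $k$ and all $2\le q<\infty$. Fix $r_1<\eta/4$ so small that all $\psi_k$ vanish on $\Om_{r_1}$.

\begin{lemm}\label{Llayer}
For $x\in\Om_{r_1}$ and $0<t\le1$,
\[
\Big|S(t)w(x)-\erf\Big(\frac{d(x)}{2\sqrt t}\Big)w(x)\Big|\le C\,d(x)^{1/2}.
\]
\end{lemm}

\begin{proof}
We use a solenoidal corrector of the kind introduced by Kato \cite{Ka}. Put
\[
H(y,t)=\int_0^y\Big(1-\erf\frac s{2\sqrt t}\Big)ds,\qquad \sigma_{ij}=\zeta\,(w_i\nu_j-\nu_iw_j).
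\]
Then $0\le H\le y$, $0\le H_y\le1$, $|H_{yy}|\le t^{-1/2}$ and $H_t-H_{yy}=(\pi t)^{-1/2}$. Evaluating $H$ at $(d(x),t)$, set
\[
W=w-\dv(H\sigma)=w-\zeta H_y\,\big(w-(w\cdot\nu)\nu\big)-H\dv\sigma .
\]
The field $W$ is solenoidal, vanishes on $\pa\Om$, and tends to $w$ in $L^2$ as $t\to0$. Since $w\cdot\nu=O(d)$, we have $|W-\erf(d/2\sqrt t)\,w|\le Cd$ on $\Om_{r_1}$. Moreover,
\[
(\pa_t-\De)W=-\De w-\dv\Big[(\pi t)^{-1/2}\sigma-H_y\,\big((\De d)\sigma+2\pa_\nu\sigma\big)-H\De\sigma\Big],
\]
and the norm of this field in $L^2\cap L^{2n}$ is at most $Ct^{-1/2}$. Duhamel's formula and \eqref{sg} give
\[
\|W(t)-S(t)w\|_{W^{1,2n}}\le C\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds\le C .
\]
The difference vanishes on $\pa\Om$, and $W^{1,2n}$ embeds in $C^{1/2}$. The lemma follows.
\end{proof}

\begin{lemm}\label{Lfar}
Let $\Gamma$ be a compact subset of $\{x\in\Om:d\ge\eta/2\}$. For every antisymmetric $C^2$ field $E$ supported in $\Gamma$,
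\[
\|S(t)\dv E\|_{L^\infty(\Om_{r_1})}\le Ce^{-c/t}\|E\|_{L^\infty},\qquad0<t\le1,
\]
with $c,C$ independent of $E$.
\end{lemm}

\begin{proof}
Let $\zeta_1\in C_c^\infty(\Om)$ equal $1$ near $\Gamma$ and $0$ on $\Om_{r_1}$. Put $V=\dv(\zeta_1e^{t\De}E)$, where $e^{t\De}$ is the heat semigroup of $\R^n$. Then $V$ is solenoidal, has compact support in $\Om$, vanishes on $\Om_{r_1}$, and $V(0)=\dv E$. Also
\[
(\pa_t-\De)V=-\dv\big(2\na\zeta_1\cdot\na e^{t\De}E+(\De\zeta_1)e^{t\De}E\big).
\]
The support of $\na\zeta_1$ has positive distance from $\Gamma$, so the right side is bounded by $Ce^{-c/t}\|E\|_{L^\infty}$. By Duhamel's formula and \eqref{sg}, $\|V(t)-S(t)\dv E\|_{W^{1,2n}}$ obeys the same bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
We may assume $\max_{[0,T]}|g|=1$ and $\gamma\le1$. By \eqref{Remez}, $|g|\le C^N$ on the complex disc $|t|\le2T$. Cauchy's estimate gives $|g^{(k)}|\le C^N(N/T)^k$ on $[0,T]$. Define the finite sum
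\[
\Psi(x,t)=\sum_{k\ge1}g^{(k-1)}(t)\,\psi_k(x).
\]
By Lemma \ref{Ltower}(b), $(\pa_t-\De)\Psi=-g\psi_0$. By (c), for $0\le t\le T$,
\begin{equation}\label{Psi}
\|\Psi(t)\|_{C^1}\le C^{N+1}\sum_{k\ge1}\frac{(CN/T)^k}{(2k)!}\le Ce^{CN+C\sqrt{N/T}}\le Ce^{C\sqrt\gamma/T}.
\end{equation}
The field $Z=\dv(\zeta\Psi)$ is $C^2$ and solenoidal, has bounded support, and vanishes on $\pa\Om$ and on $\Om_{r_1}$. It solves
\[
Z_t+AZ=-g(t)w+\dv E,\qquad E=-2\na\zeta\cdot\na\Psi-(\De\zeta)\Psi .
\]
Here $E$ is antisymmetric and supported in a fixed compact subset of $\{d\ge\eta/2\}$.

Let $u(t)=S(t)Z(0)$. By Duhamel's formula,
\[
u(t)=Z(t)+\int_0^tg(s)S(t-s)w\,ds-\int_0^tS(t-s)\dv E(s)\,ds .
\]
On $\Om_{r_1}$ the first term is zero. By Lemma \ref{Llayer} the second differs from $Y_g(d,t)w$ by at most $Cd^{1/2}\int_0^t|g|$. By Lemma \ref{Lfar} and \eqref{Psi} the third is at most $Ce^{(C\sqrt\gamma-c)/T}$, with constants independent of $\gamma$. Taking $\gamma$ small proves \eqref{main}.
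\end{proof}

\subsection{The disc}
In the disc the restriction $NT\le\gamma$ can be relaxed by a logarithm. We use polar coordinates $(\rho,\theta)$, the angular unit vector $e_\theta$, and the Bessel functions $J_l$ and $I_l$.

\begin{prop}\label{Pdisc}
Let $\Om$ be the unit disc, $x_0=(1,0)$ and $B\ge1$. There are $\gamma,r_1>0$, depending on $B$, with the following property. Let $r\le r_1$, $T=r^2$, and let $N$ be an integer with $1\le NT\le\gamma\log(1/r)$. For $1\le j\le N$ and $k=\sqrt{j/T}$ there is a Stokes flow $u_j$ such that
\[
\Big|u_j-e^{jt/T}\Big(\frac1\rho-\frac{I_1(k\rho)}{I_1(k)}\Big)e_\theta\Big|\le e^{-BN}\qquad\text{on }\Om_r\times(0,T).
\]
\end{prop}

We argue by duality, with the help of two lemmas. In both, the rectangle $[\frac14,\frac34]\times[1,2]$ of the $(s,z)$-plane is divided into $n_1$ columns and $n_2$ rows of congruent closed cells.

\begin{lemm}\label{Lzeros}
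Let $M$ be sufficiently large, $1\le q\le M^{1/4}$, $n_2=qM\in\mathbb N$ and $n_1=\lfloor10^{-5}M/q\rfloor$. Then at least half of the cells meet the set
\[
\mathcal Z=\{(l/\mu,\mu/M):\ l\in\mathbb N,\ l\ge2,\ \mu>0,\ J_l(\mu)=0\}.
\]
\end{lemm}

\begin{proof}
Debye's formula \cite[Chapter VIII]{Wa} states that, uniformly for $l/\mu\in[\frac14,\frac34]$,
\begin{equation}\label{Debye}
\sqrt{\pi/2}\,(\mu^2-l^2)^{1/4}J_l(\mu)=\cos\Phi(l,\mu)+O(\mu^{-1}),\qquad
\Phi=\sqrt{\mu^2-l^2}-l\arccos\frac l\mu-\frac\pi4 .
\end{equation}
In this range $\Phi_l=-\arccos(l/\mu)$, $\Phi_{ll}=O(\mu^{-1})$ and $\frac12\le\Phi_\mu\le1$.

Let $Q=6000q$ and $\alpha(s)=\pi^{-1}\arccos s$. By Dirichlet's theorem, for each $s\in[\frac14,\frac34]$ there are coprime integers $a,b$ with $1\le b\le Q$ and $|\alpha(s)-a/b|\le1/(bQ)$. Call $s$ good if we can take $b\ge100q$. The other points have measure at most
\[
\pi\sum_{b<100q}\frac{2(b+1)}{bQ}\le\frac\pi{15}<\frac14 .
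\]
So at least half of the columns contain a good point. Consider a cell in such a column, with center $(s_c,z_c)$, and let $a/b$ be the fraction of the good point. Put $\mu_c=Mz_c$ and $l_0=\lceil s_c\mu_c\rceil$. If $0\le j<b$ and $|\mu-\mu_c|\le1/(4q)$, then $((l_0+j)/\mu,\mu/M)$ lies in the cell, because $(Q+2)/M\le1/(4n_1)$. By Taylor's formula,
\[
\Big|\Phi(l_0+j,\mu_c)-\Phi(l_0,\mu_c)+\frac{\pi ja}b\Big|\le\frac\pi Q+\frac{CQ}{n_1}+\frac{CQ^2}M\le\frac\pi Q+\frac{Cq^2}M .
\]
The numbers $ja/b$ run through all multiples of $1/b$ modulo $1$. Hence for some $j$ the distance from $\Phi(l_0+j,\mu_c)$ to a zero of the cosine is at most
\[
\frac\pi b+\frac\pi Q+\frac{Cq^2}M\le\frac1{20q}.
\]
As $\mu$ moves from $\mu_c$ to $\mu_c\pm1/(4q)$, the phase changes by an amount between $1/(8q)$ and $1/(4q)$. So at these two points $\cos\Phi(l_0+j,\mu)$ has opposite signs and modulus at least $c/q$. For large $M$ this exceeds the error in \eqref{Debye}. Thus $J_{l_0+j}$ has a zero between the two points.
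\end{proof}

The second lemma is a version, for two different degrees, of Yomdin's discrete Remez inequality \cite{Y}. The proof follows his idea of counting cells.

\begin{lemm}\label{Lremez}
Let $p(s,z)$ be a polynomial of degree at most $N_1$ in $s$ and at most $N_2$ in $z$, where $N_i\ge1$ and $n_i\ge100N_i$. Suppose that at least half of the cells contain a point at which $|p|\le\ep$, where $\ep>0$. Then $|p|\le C^{N_1+N_2}\ep$ for complex $|s|,|z|\le2$, with an absolute constant $C$.
\end{lemm}

\begin{proof}
We may assume that $p$ has real coefficients. Choose $\ep'\in(\ep,2\ep)$ such that $|p|\ne\ep'$ at all vertices. The set $\{|p|=\ep'\}$ meets each vertical grid line in at most $2N_2$ points and each horizontal one in at most $2N_1$ points. So the number of cells whose boundary meets this set is at most
\[
4N_2(n_1+1)+4N_1(n_2+1)\le n_1n_2/6 .
\]

Consider any other cell that contains both a point with $|p|\le\ep$ and a point with $|p|>2\ep$. On its boundary $p$ stays in one component of $\R\setminus\{\pm\ep'\}$. Thus $p$ has an interior value that is larger, or smaller, than all its boundary values. The same holds for $p-\alpha s-\beta z$ if $(\alpha,\beta)$ is small, so $\na p=(\alpha,\beta)$ at an interior point of the cell. By Sard's theorem we can take $(\alpha,\beta)$ to be a regular value of $\na p$. B\'ezout's theorem for two polynomials of bidegree at most $(N_1,N_2)$ then bounds the number of such cells by $2N_1N_2\le n_1n_2/12$.

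It follows that $|p|\le2\ep$ on at least a quarter of the rectangle. By Fubini's theorem, for all $s$ in a set of measure at least $1/16$ we have $|p(s,\cdot)|\le2\ep$ on a set of measure at least $1/8$. Now apply \eqref{Remez}, first in $z$ and then in $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pdisc}]
\emph{Step 1: an entire family.}
For $(m,\la)\in\C^2$ let $y_{m,\la}$ solve
\begin{equation}\label{ode}
y''+\rho^{-1}y'+(\la-m^2\rho^{-2})y=0,\qquad y(1)=1,\quad y'(1)=m .
\end{equation}
With $\na^\perp=(-\pa_2,\pa_1)$, put
\[
v_{m,\la}=e^{-\la t}\,\na^\perp\big[(y_{m,\la}(\rho)-\rho^m)e^{im\theta}\big].
\]
This is an entire function of $(m,\la)$ with values in $\mathcal X=C(\overline{\Om_r}\times[0,T];\C^2)$. Let $\varkappa=1+|m|+|\la|^{1/2}$. Gronwall's inequality for $(y,y'/\varkappa)$, together with $|\theta|+|1-\rho|\le Cr$, gives
\begin{equation}\label{vb}
\|v_{m,\la}\|_{\mathcal X}\le C\varkappa e^{C\varkappa r+T|\la|}\le Cr^{-1}e^{Cr|m|+CT|\la|}.
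\end{equation}

Let $\mathcal S\subset\mathcal X$ be the complex span of the restrictions of the flows $S(t)\phi$, where $\phi$ is an eigenfunction of $A$. Suppose that $m\ge1$ is an integer, $\mu>0$ and $J_{m+1}(\mu)=0$. Then $J_m(\mu)\ne0$ and $\mu J_m'(\mu)=mJ_m(\mu)$, so $y_{m,\mu^2}=J_m(\mu\rho)/J_m(\mu)$. The stream function $(y_{m,\mu^2}-\rho^m)e^{im\theta}$ is smooth in the disc, and its gradient vanishes on the circle. The operator $\De+\mu^2$ maps it to a harmonic polynomial, whose $\na^\perp$ is a gradient. Therefore $v_{m,\mu^2}\in\mathcal S$.

\emph{Step 2: functionals that annihilate $\mathcal S$.}
Let $\mathcal F\in\mathcal X^*$ have norm at most one and vanish on $\mathcal S$. Put $M=\sqrt{N/T}$ and
\[
h(s,z)=\mathcal F\big(v_{Msz-1,\,M^2z^2}\big).
\]
By Step 1, the entire function $h$ vanishes on $\mathcal Z$. Let $R\ge4$ be an integer to be chosen, and set
\[
N_2=R^2N,\qquad N_1=\Big\lceil\frac{N_2\log R}{\log(\sqrt N/2)}\Big\rceil .
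\]
Since $N\ge r^{-2}$, for $r$ small in terms of $R$ we have
\[
N_1\le \frac{3N_2\log R}{\log(1/r)}\le N_2 .
\]
Because $rM=\sqrt N$, \eqref{vb} gives $|h|\le e^{C_1N_2}$ for $|s|\le\sqrt N$ and $|z|\le R$, with an absolute constant $C_1$. Let $p$ be the part of the Taylor series of $h$ of degree at most $N_1$ in $s$ and at most $N_2$ in $z$. Cauchy's estimates show that for $|s|,|z|\le2$
\[
|h-p|\le2e^{C_1N_2}\big[(2/\sqrt N)^{N_1}+(2/R)^{N_2}\big]\le\ep:=4\,(2e^{C_1}/R)^{N_2}.
\]

We apply Lemma \ref{Lzeros} with $n_2=100N_2$, that is, with $q=100R^2\sqrt{NT}$. If $\gamma\le1$ and $r$ is small, then $1\le q\le M^{1/4}$, because $M\ge r^{-2}$. The condition $n_1\ge100N_1$ is equivalent to $10^9N_1N_2\le M^2$. It holds if $\gamma$ is small in terms of $R$, since
\[
N_1N_2\le3R^4\log R\;\frac{NT}{\log(1/r)}\,M^2\le3\gamma R^4(\log R)\,M^2 .
\]
Lemmas \ref{Lzeros} and \ref{Lremez} now give $|h|\le(C_2/R)^{N_2}$ for $|s|,|z|\le2$, with $C_2$ absolute. For $R\ge eC_2$ this is at most $e^{-R^2N}$.

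\emph{Step 3: conclusion.}
Let $\la=-k^2=-j/T$ and $|m|\le1$. The point $s=(m+1)/(ik)$, $z=ik/M$ satisfies $|s|,|z|\le2$. So $|\mathcal F(v_{m,\la})|\le e^{-R^2N}$, and by Cauchy's estimate the derivative in $m$ at $m=0$ obeys the same bound. By the Hahn--Banach theorem, $v_{0,\la}$ and $\pa_mv_{m,\la}|_{m=0}$ have distance at most $e^{-R^2N}$ from $\mathcal S$.

The function $\tilde y=\pa_my_{m,\la}|_{m=0}$ solves the equation in \eqref{ode} with $m=0$, and $\tilde y(1)=0$, $\tilde y'(1)=1$. We have
\[
v_{0,\la}=e^{-\la t}y_{0,\la}'\,e_\theta,\qquad \operatorname{Re}\pa_mv_{m,\la}|_{m=0}=e^{-\la t}(\tilde y'-\rho^{-1})\,e_\theta .
\]
Furthermore, $I_0(k\rho)/(kI_1(k))=\beta y_{0,\la}+\tilde y$, where $\beta=I_0(k)/(kI_1(k))$ is bounded for $k\ge1$. Since $I_0'=I_1$, the field to be approximated is $-\beta v_{0,\la}-\operatorname{Re}\pa_mv_{m,\la}|_{m=0}$. Real parts of elements of $\mathcal S$ are restrictions of Stokes flows, so we obtain $u_j$ with error at most $Ce^{-R^2N}$. It remains to choose $R$ large in terms of $B$, and then $\gamma$ and $r_1$.
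\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Stokes equations}
Suppose, to the contrary, that
\begin{equation}\label{hyp}
\|\na u\|_{L^p(Q_{1/2})}\le M\|u\|_{L^\infty(Q_1)}
\end{equation}
for all $u=S(t)a$ with $a\in C^\infty_{c,\sigma}$. Both sides are continuous in $a\in L^2_\sigma$, so \eqref{hyp} holds for all Stokes flows.

Fix a polynomial $G$. For small $r$ apply Proposition \ref{Pmain} with $T=2r^2$ and $g(t)=r^{-2}G(t/r^2)$, and let $u$ be the resulting flow. Then $u(rx,r^2t)$ is again a Stokes flow in the half-space. By \eqref{main} it converges to $Y_G(x_n,t)w(0)$ uniformly on $Q_1$ as $r\to0$. Since $w(0)\ne0$, weak lower semicontinuity gives
\begin{equation}\label{hyp2}
\|\pa_yY_G(x_n,t)\|_{L^p(Q_{1/2})}\le M\|Y_G(x_n,t)\|_{L^\infty(Q_1)} .
\end{equation}
By the Weierstrass theorem and lower semicontinuity, \eqref{hyp2} extends to every $G\in C([0,2])$.

Take $G(t)=2k^2\cos(2k^2t)$. Then
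\[
Y_G(y,t)=\sin(2k^2t)-e^{-ky}\sin(2k^2t-ky)-V(y,t),
\]
where $V$ solves the heat equation on $\{y>0\}$ with zero boundary value and initial value $e^{-ky}\sin ky$. Hence $|Y_G|\le3$, and $|V_y|\le C$ for $t\ge1$, uniformly in $k$. The left side of \eqref{hyp2} is therefore at least $ck^{1-1/p}-C$. This is a contradiction for large $k$.

\subsection{Navier--Stokes equations}\label{SNS}
Let $\Om$ be the half-space or a smooth bounded domain, let $a\in C^\infty_{c,\sigma}$ and $n<q<\infty$, and put $\mathcal Y=L^\infty(0,2;W^{1,2}\cap W^{1,q})$. By \eqref{sg}, the flow $S(t)a=a+\int_0^tS(s)\De a\,ds$ belongs to $\mathcal Y$. By \eqref{sg} and the embedding $W^{1,q}\subset L^\infty$, the bilinear map
\[
\mathcal N(u,v)(t)=\int_0^tS(t-s)\PP(u\cdot\na v)(s)\,ds
\]
is bounded on $\mathcal Y$. For small $\ep$ the contraction principle gives a solution of $u^\ep=\ep S(t)a-\mathcal N(u^\ep,u^\ep)$ with
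\begin{equation}\label{lin}
\|\ep^{-1}u^\ep-S(t)a\|_{\mathcal Y}\le C(a,q)\,\ep .
\end{equation}
Since $u^\ep\cdot\na u^\ep\in L^\infty(0,2;L^2)$, we have $u^\ep\in H^1(0,2;L^2_\sigma)\cap L^2(0,2;D(A))$. Thus $u^\ep$ is the bounded strong solution of \eqref{NS}, \eqref{BC} with initial value $\ep a$.

In the half-space take $q\ge p$, and choose $a$ such that $S(t)a$ satisfies \eqref{T1e}. That inequality is strict and homogeneous, so by \eqref{lin} it holds for $u^\ep$ when $\ep$ is small. Finally let $p=2$ and $r=1$. For small $\ep$ we have $|u^\ep|\le1$, so the right side of \eqref{CacNS} is at most $2C|Q_1|\,\|u^\ep\|^2_{L^\infty(Q_1)}$. Since $M$ is arbitrary, \eqref{CacNS} fails. The same argument applies to \eqref{Cac}. \qed

\section{Proof of Theorem \ref{T2}}

Throughout this section $r$ is small, $T=r^2$, and $K(r)$ is described by \eqref{K2}.

\subsection{Stokes equations: lower bounds}
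Let $N\ge4$ and $\ell=r/N$. Suppose that a Stokes flow satisfies
\begin{equation}\label{crit}
\int_0^T\!\!\int_{\Om_r}|u|^2\le Cr^n\ell^2,\qquad
|u(x,t)|\ge c\quad\text{if }x\in\Om_r,\ d(x)=\ell,\ T-\tfrac12\ell^2<t<T .
\end{equation}
Consider the normal segments of length $\ell$ that start on $\pa\Om\cap B_{r/4}(x_0)$. They lie in $\overline{\Om_{r/2}}$, and $u$ vanishes at their feet. So for $t$ as in \eqref{crit}, the integral of $|\na u|^2$ over each segment is at least $c/\ell$. The left side of \eqref{K2} is therefore at least $cr^{n-1}\ell$, and
\begin{equation}\label{low}
K(r)\ge \frac c{r\ell}=\frac{cN}{r^2}.
\end{equation}

\emph{General domains.}
Let $N=\lfloor\gamma/(4T)\rfloor$ with $\gamma$ from Proposition \ref{Pmain}. Put $f(t)=P_N(t/T)$ and $g=f'$. By Lemma \ref{Lpoly},
\begin{equation}\label{f}
f'\ge0,\qquad 0\le f\le C,\qquad \int_0^Tf^2\le C\ell^2,\qquad f'\ge c\ell^{-2}\ \text{ on }[T-\ell^2,T].
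\end{equation}
Let $u$ be the flow of Proposition \ref{Pmain}. Since $|g|\le N^2/T$, the last term in \eqref{main} is at most $1/N$ for small $r$. As $0\le Y_g\le f$, we get $|u|\le Cf(t)+1/N$ on $\Om_r\times(0,T)$. This gives the first condition in \eqref{crit}. For $T-\ell^2/2<t<T$,
\[
Y_g(\ell,t)\ge\erf(1/2)\int_{t-\ell^2/2}^tf'(s)\,ds\ge c .
\]
Since $|w|\ge c$ on $\Om_r$, and the error in \eqref{main} is at most $C\ell^{1/2}+1/N$ where $d=\ell$, the second condition holds as well. Now \eqref{low} gives $K(r)\ge cr^{-4}$.

\emph{The disc.}
We may assume $x_0=(1,0)$. Write $P_N(s)=\sum_{j=1}^{4N}c_js^j$. By \eqref{Remez}, $\sum|c_j|\le e^{C_0N}$ with $C_0$ absolute. Let $\gamma$ be given by Proposition \ref{Pdisc} for $B=C_0+1$, and let $N=\lfloor\gamma\log(1/r)/(4T)\rfloor$. For $t\le T$ and $k_j=\sqrt{j/T}$ put
\[
f(t)=P_N(e^{t/T-1}),\qquad V=\sum_{j=1}^{4N}c_je^{-j}e^{jt/T}\,\frac{I_1(k_j\rho)}{I_1(k_j)}\,e_\theta .
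\]
This $f$ also satisfies \eqref{f}. Proposition \ref{Pdisc}, used with $4N$ in place of $N$, gives a Stokes flow $u=\sum c_je^{-j}u_j$ such that
\begin{equation}\label{ud}
|u-(\rho^{-1}f\,e_\theta-V)|\le e^{-N}\qquad\text{on }\Om_r\times(0,T).
\end{equation}

The field $V$ is smooth and caloric in $\Om\times(-\infty,T]$. It tends to zero as $t\to-\infty$, and $|V|=f$ on the circle. Let $\Theta$ solve the heat equation in the disc with initial value $1$ and boundary value $0$. Since $|V|$ is subcaloric, the maximum principle gives
\[
|V(x,t)|\le f(t)-\int_{-\infty}^tf'(s)\,\Theta(x,t-s)\,ds .
\]
In particular $|V|\le f$, and \eqref{ud} yields the first condition in \eqref{crit}. Comparison on the ball $B_{d(x)}(x)$ and scaling show that $\Theta(x,t)\ge c$ for $t\le d(x)^2$. Hence $f-|V|\ge c$ if $d(x)=\ell$ and $T-\ell^2/2<t<T$. This yields the second condition, and \eqref{low} proves (iii).

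\subsection{Stokes equations: upper bounds}
Let $\kappa\ge1$ be such that \eqref{spec} holds with $\omega=\Om_r$. We show that
\begin{equation}\label{up}
K(r)\le C\kappa^2r^{-4}.
\end{equation}
By Proposition \ref{PCL} this completes the proof of (i), and by Proposition \ref{Psmall} it proves (ii).

Let $u$ be a Stokes flow and $\mathcal O=\|u\|_{L^2(\Om_r\times(0,T))}$. We first bound $\|u(T/4)\|$ by Miller's form of the Lebeau--Robbiano argument \cite{Mi}. Let $0<h\le T$ and $3h/4<t<h$. Split $u(t)$ into its projection on $E_\La$ and a remainder, whose norm is at most $e^{-\La h/4}\|u(h/2)\|$. By \eqref{spec},
\[
\|u(h)\|\le\|u(t)\|\le e^{\kappa\sqrt\La}\|u(t)\|_{L^2(\Om_r)}+2e^{\kappa\sqrt\La-\La h/4}\|u(h/2)\| .
\]
Put $z=\kappa^2/h\ge1$ and $\sqrt\La=10\kappa/h$. Choose $t$ such that $\|u(t)\|_{L^2(\Om_r)}\le2h^{-1/2}\mathcal O\le e^z\mathcal O$. Then
\[
\|u(h)\|\le e^{11z}\mathcal O+2e^{-15z}\|u(h/2)\| .
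\]
So the bounded function $m(h)=e^{-11\kappa^2/h}\|u(h)\|$ satisfies $m(h)\le\mathcal O+\frac12m(h/2)$. Hence $m\le2\mathcal O$, and
\begin{equation}\label{obs}
\|u(T/4)\|\le2e^{44\kappa^2/T}\mathcal O .
\end{equation}

By the spectral theorem, $u$ is holomorphic in $\operatorname{Re}t>T/4$ and its norm there is at most $\|u(T/4)\|$. Let $u_N$ be its Taylor polynomial of degree $N$ at $t=3T/4$. For $t\in I=(T/2,T)$, Cauchy's estimates on the disc of radius $T/2$ give
\[
\|(u-u_N)(t)\|+T\|\pa_t(u-u_N)(t)\|\le CN2^{-N}\|u(T/4)\| .
\]
By \eqref{obs}, the right side is at most $\mathcal O$ for some $N\le C\kappa^2/T$. Applying \eqref{Markov} to $u_N(x,\cdot)$ for $x\in\Om_r$, we obtain
\[
\|u_t\|_{L^2(\Om_r\times I)}\le CN^2T^{-1}\mathcal O .
\]
Proposition \ref{Ploc} now bounds the left side of \eqref{K2} by $CNr^{-2}\mathcal O^2$. This proves \eqref{up}.

\subsection{Navier--Stokes equations}
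By (i) and density, there is $a\in C^\infty_{c,\sigma}$ such that
\[
\int_{Q_{r/2}}|\na S(t)a|^2>\frac c{2r^4}\int_{Q_r}|S(t)a|^2 .
\]
Let $u^\ep$ be the solution constructed in Section \ref{SNS}. Divide the two sides of the inequality in (iv) by $\ep^2$. By \eqref{lin} they converge, as $\ep\to0$, to the two sides of the last display. This proves (iv) and completes the proof of Theorem \ref{T2}. \qed

\appendix

\section{Proof of Proposition \ref{Ploc}}\label{AppA}

\subsection{Localization}
For small $r$, the set $D=\Om_r$ is star-shaped with respect to the ball of radius $r/8$ centered at $x_0+\frac r2\nu(x_0)$. Let $\mathcal B$ be the Bogovski\u\i\ operator associated with this ball. If $f$ is supported in $\overline D$, then so is $\mathcal Bf$, and $\dv\mathcal Bf=f$ when $\int f=0$. After a rigid motion and a dilation, $\mathcal B$ and $\mathcal B^*$ are fixed pseudodifferential operators of order $-1$ \cite[Section 3]{CM}. Hence, for $f$ and $v$ defined on $\R^n$ and supported in $\overline D$,
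\begin{gather*}
\|\na\mathcal Bf\|_{L^2}\le C\|f\|_{L^2},\qquad\|\na^2\mathcal Bf\|_{L^2}\le C\|\na f\|_{L^2},\\
r^{-1}\|\mathcal B^*v\|_{L^2(D)}+\|\na\mathcal B^*v\|_{L^2(D)}\le C\|v\|_{L^2},
\end{gather*}
with $C$ independent of $r$.

Let $\vartheta\in C_c^\infty(B_r(x_0))$ equal $1$ on $B_{r/2}(x_0)$, with $|\na^k\vartheta|\le Cr^{-k}$ for $k\le2$. Let $\mathcal V=H^1_0(\Om)\cap L^2_\sigma$, with norm $\|\na\varphi\|$. For $\varphi\in\mathcal V$, extended by zero, put
\[
\mathcal K\varphi=\mathcal B(\na\vartheta\cdot\varphi)\in H_0^2(\Om),\qquad \mathcal L\varphi=\vartheta\varphi-\mathcal K\varphi\in\mathcal V .
\]
Set $\mathcal K^*u=\mathcal B^*(1_Du)\na\vartheta$ and $F=\mathcal K^*u-\mathcal Ku$. With the notation $[F]=\|F\|+r\|\na F\|$, the bounds above give
\begin{equation}\label{Fb}
[F]\le C\|u\|_{L^2(D)},\qquad[F_t]\le C\|u_t\|_{L^2(D)},\qquad\|\na\mathcal Ku\|\le Cr^{-1}\|u\|_{L^2(D)} .
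\end{equation}
Testing the Stokes equations with $\mathcal L\varphi$, we find
\[
(\pa_t\mathcal Lu,\varphi)+(\na\mathcal Lu,\na\varphi)=(F_t,\varphi)+\langle R,\varphi\rangle,
\]
where, after integration by parts,
\begin{align*}
\langle R,\varphi\rangle&=(\na\mathcal Lu,\na\varphi)-(\na u,\na\mathcal L\varphi)\\
&=\big(u,\,2\na\vartheta\cdot\na\varphi+(\De\vartheta)\varphi-\De\mathcal K\varphi\big)-(\na\mathcal Ku,\na\varphi).
\end{align*}
Poincar\'e's inequality $\|\varphi\|_{L^2(D)}\le Cr\|\na\varphi\|$ shows that $\|R\|_{\mathcal V'}\le Cr^{-1}\|u\|_{L^2(D)}$.

Let $\beta(t)\in[0,1]$ vanish near $T/2$ and equal $1$ on $[3T/4,T]$, with $|\beta'|\le C/T$. On $I$ the function $v=\beta\mathcal Lu$ solves
\[
v_t+Av=\pa_t\PP\tilde F+\tilde R,\qquad v(T/2)=0,
\]
with $\tilde F=\beta F$ and $\tilde R=\beta R+\beta'(\mathcal Lu-F)$. The last term is supported in $\overline D$, so $\tilde R$ obeys the same bound as $R$.

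Extend $\tilde F$ by even reflection about $t=T$ and then by zero. Put $v_1(t)=\int_{-\infty}^tS(t-s)\pa_s\PP\tilde F\,ds$. The energy inequality for $v-v_1$ gives
\begin{equation}\label{v2}
\int_I\|\na(v-v_1)\|^2\,dt\le Cr^{-2}\|u\|^2_{L^2(D\times I)} .
\end{equation}

\subsection{A resolvent estimate}
Let $f\in H^1(\Om)$ and $\psi\in D(A)$. We integrate by parts, and use the trace inequality $\|g\|^2_{L^2(\pa\Om)}\le C\|g\|\|g\|_{H^1}$ and the bound $\|\psi\|_{H^2}\le C\|A\psi\|$. This gives
\begin{align*}
|(\PP f,A\psi)|=|(\PP f,\De\psi)|&\le\|\na\PP f\|\|\na\psi\|+\|\PP f\|_{L^2(\pa\Om)}\|\na\psi\|_{L^2(\pa\Om)}\\
&\le C[f]\big(r^{-1}\|A^{1/2}\psi\|+r^{-1/2}\|A^{1/2}\psi\|^{1/2}\|A\psi\|^{1/2}\big).
\end{align*}
Take $\psi=A^{-1/2}(-i\tau+A)^{-1}\varphi$, where $\tau\in\R\setminus\{0\}$, $\varphi\in L^2_\sigma$ and $\|\varphi\|=1$. Then $\|A^{1/2}\psi\|\le|\tau|^{-1}$ and $\|A\psi\|\le|\tau|^{-1/2}$. By duality,
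\[
\|\tau A^{1/2}(i\tau+A)^{-1}\PP f\|^2\le C\big(r^{-2}+r^{-1}|\tau|^{1/2}\big)[f]^2 .
\]
The Fourier transform of $v_1$ in time is $i\tau(i\tau+A)^{-1}\PP$ applied to that of $\tilde F$. By Plancherel's theorem and H\"older's inequality,
\[
\int_\R\|\na v_1\|^2dt\le \frac C{r^{2}}\int_\R[\tilde F]^2dt+\frac Cr\Big(\int_\R[\tilde F]^2dt\Big)^{3/4}\Big(\int_\R[\tilde F_t]^2dt\Big)^{1/4}.
\]
By \eqref{Fb}, on $I$ we have $[\tilde F]\le C\|u\|_{L^2(D)}$ and $[\tilde F_t]\le C\|u_t\|_{L^2(D)}+Cr^{-2}\|u\|_{L^2(D)}$. So $\na v_1$ satisfies the bound claimed in the proposition. On $\Om_{r/2}\times(3T/4,T)$ we have $u=v_1+(v-v_1)+\mathcal Ku$, and \eqref{Fb} and \eqref{v2} finish the proof. \qed

\section{Proof of Proposition \ref{Psmall}}\label{AppB}

\subsection{Analyticity up to the boundary}
Let $\pa\Om$ be analytic in $B_{2R}(x_0)$. We first prove that
\begin{equation}\label{an}
|\pa^\alpha\phi(x)|\le C^{|\alpha|}\alpha!\,e^{C\sqrt\La}\|\phi\|,\qquad x\in\Om_R,\quad\phi\in E_\La .
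\end{equation}
The interior version of \eqref{an} is proved in \cite{CSZ}. For the Laplacian one adds a variable to obtain an elliptic equation, as in \cite{JL}. To accommodate the pressure we add two variables $s=(s_1,s_2)$.

For $U=(U_1,\dots,U_{n+2})$ and a scalar function $\Pi$ on $\Om\times\R^2$, consider the system
\begin{equation}\label{lift}
\begin{gathered}
(\De_{x,s}+\pa_{s_1}^2)U_j=\pa_{x_j}\Pi\quad(1\le j\le n),\qquad\De_{x,s}U_{n+j}=\pa_{s_j}\Pi\quad(j=1,2),\\
\dv_{x,s}U=0,\qquad U=0\ \text{ for }x\in\pa\Om .
\end{gathered}
\end{equation}
This is a Stokes system in $n+2$ variables with a constant, positive definite viscosity tensor. Multiplying by $\overline U$ shows that it has no nonzero plane wave solution with nonzero real frequency. In a half-space, the same multiplication and an integration by parts exclude nonzero decaying solutions with nonzero real tangential frequency and zero boundary value. So \eqref{lift} is elliptic in the sense of Agmon, Douglis and Nirenberg, and it satisfies the complementing condition. Classical solutions of such a problem with analytic coefficients are analytic in the interior and up to analytic parts of the boundary \cite[Chapter 6]{Mo}.

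Let $\mathcal E$ be the Banach space of complex solutions $(U,\Pi)\in C^3\times C^2$ of \eqref{lift} on $\overline\Om\times\{|s|\le1\}$. By the theorem just quoted, $\mathcal E$ is the union over $m\in\mathbb N$ of the closed, convex, symmetric sets
\[
\big\{(U,\Pi):\ |\pa_x^\alpha U(x,0)|\le m^{|\alpha|+1}\alpha!\ \text{ for all }\alpha\text{ and all }x\in\Om_R\big\}.
\]
By Baire's theorem one of them is a neighborhood of zero. Hence
\begin{equation}\label{Baire}
|\pa_x^\alpha U(x,0)|\le C^{|\alpha|+1}\alpha!\,\|(U,\Pi)\|_{\mathcal E},\qquad x\in\Om_R .
\end{equation}

Now let $\phi$ be a normalized eigenfunction, so that $-\De\phi+\na \pi=\mu^2\phi$ with $\mu>0$ and $\int_\Om \pi=0$. Let $\chi\in H^1_0(\Om)$ solve $\De \chi=\mu \pi$. Put
\[
U=e^{\mu(s_1+is_2)}(\phi,\chi,i\chi),\qquad\Pi=e^{\mu(s_1+is_2)}\pi .
\]
The exponential is annihilated by $\De_s$ and by $\pa_{s_1}+i\pa_{s_2}$, so $(U,\Pi)$ solves \eqref{lift}. By elliptic regularity its norm in $\mathcal E$ is at most $C\mu^Ce^\mu$. Since $\dim E_\La\le C\La^{n/2}$, summing \eqref{Baire} over an orthonormal basis of eigenfunctions gives \eqref{an}.

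\subsection{Propagation from $\Om_r$}
Let $\phi\in E_\La$ with $\|\phi\|=1$, and let $p$ be its Taylor polynomial at $x_0$ of degree less than $J$, where $J\ge1$. By \eqref{an} there is $C_1\ge1$ such that, for all sufficiently small $\rho$,
\[
|\phi-p|\le e^{C\sqrt\La}(C_1\rho)^J\qquad\text{on }\Om_\rho .
\]
The set $\Om_r$ contains a ball of radius $r/8$. On this ball the maximum of $|p|$ is at most $C^J$ times its $L^2$ mean. Chebyshev's bound on the growth of polynomials, applied on lines through the center of the ball, then gives
\[
\sup_{B_\rho(x_0)}|p|\le(C_2\rho/r)^J\,r^{-n/2}\|p\|_{L^2(\Om_r)},\qquad r\le\rho,
\]
with $C_2\ge1$. Using the Taylor estimate at both radii $r$ and $\rho$, we obtain
\[
\sup_{\Om_\rho}|\phi|\le(C_2\rho/r)^Jr^{-n/2}\|\phi\|_{L^2(\Om_r)}+Ce^{C\sqrt\La}(C_1C_2\rho)^J .
\]
Fix a small $\rho$ with $C_1C_2\rho\le\frac12$. By Proposition \ref{PCL} with $\omega=\Om_\rho$, the left side is at least $e^{-C\sqrt\La}$. We can therefore absorb the last term by a choice of $J\le C\sqrt\La$ that does not depend on $r$. This gives
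\[
1\le2e^{C\sqrt\La}\,r^{-J-n/2}\|\phi\|_{L^2(\Om_r)}\le e^{C\sqrt\La\,\log(1/r)}\|\phi\|_{L^2(\Om_r)},
\]
where we used that $\La$ is at least the first eigenvalue. \qed

\end{document}
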